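\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The number of ideal tetrahedra needed for $n$ cusps]
{The number of ideal tetrahedra\\ needed for $n$ cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Ever since Thurston built the figure-eight knot complement from two ideal tetrahedra \cite{Thu}, ideal triangulations have been the standard way to describe cusped hyperbolic 3-manifolds. Such a triangulation is {\sl geometric} if it consists of ideal hyperbolic tetrahedra of positive volume. A basic question is: how many tetrahedra does it take to build a manifold with $n$ cusps? Let $\sigma_{or}(n)$ be the least number of tetrahedra in a geometric ideal triangulation of an orientable $n$-cusped hyperbolic 3-manifold. In 1991, Adams and Sherman \cite{AS} proved that $\sigma_{or}(n) \geq 2n$, with equality for $n \leq 5$, and that $\sigma_{or}(n) \leq 4n-4$ for $n \geq 5$. As far as we know, neither bound has been improved since. In this paper, we raise the coefficient in the lower bound from $2$ to $3$.

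\begin{theorem}
Let $M$ be a connected orientable finite-volume hyperbolic 3-manifold with $n$ cusps. Then any geometric ideal triangulation of $M$ has at least $3n-5$ tetrahedra.
\label{thm:main1}\end{theorem}

This is sharp when $n=5$, and it exceeds $2n$ for every larger $n$. It therefore determines exactly when the lower bound of Adams and Sherman is attained.

\begin{corollary}
The equality $\sigma_{or}(n) = 2n$ holds if and only if $n \leq 5$.
\end{corollary}

We also treat ideal triangulations that need not be geometric. The least number of tetrahedra in such a triangulation is the {\sl complexity} of $M$, in the sense of Matveev \cite{Mat}.

\begin{theorem}
Let $M$ be a connected orientable finite-volume hyperbolic 3-manifold with $n$ cusps. Then the complexity of $M$ is at least $(5n-9)/2$.
\label{thm:main2}\end{theorem}

We do not solve the problem of Adams and Sherman completely. Theorem \ref{thm:main1} closes about half of the gap between their bounds, and the value of $\sigma_{or}(n)$ remains unknown for $n \geq 6$. We expect the true coefficient to be $4$, but we have not proved this.

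An ideal triangulation of $M$ has as many edges as tetrahedra, and it is the edges that we count. Suppose that one explores the triangulation a tetrahedron at a time. When a cusp is met for the first time, it comes with three edges. If these were always distinct, a bound of $3n-6$ would be immediate. But two of them may be identified, and then the face between them is a `cone'. A trace calculation shows that an edge is the base of at most two cones. So, a cone costs one edge and gives back half of another. This leads to Theorem \ref{thm:main2}.

The work in Theorem \ref{thm:main1} lies in recovering the other half. Usually, it can be found by walking around a well-chosen edge. This fails when the exploration crosses a face whose three vertices lie at the same cusp. There, we use the fact that a small subcomplex with too many faces, relative to its edges, forces $M$ to have at most five cusps.

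The paper is arranged as follows. Section 2 surveys earlier work. Section 3 introduces cones. In Section 4, we divide the triangulation into `chambers' and count the edges in each. Section 5 deals with small subcomplexes. In Section 6, we examine the cusps whose links have just two triangles. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections 7 and 8.

\section{Historical survey}

Four lines of work bear on the problem. The first is enumeration. Adams and Sherman \cite{AS} found the optimal manifolds with at most five cusps. The census of cusped manifolds was taken to seven tetrahedra by Callahan, Hildebrand and Weeks \cite{CHW}, to nine by Burton \cite{Bur}, and, in the orientable case, to ten by Li \cite{Li}. It does not yet reach an orientable manifold with six cusps.

The second is volume. An ideal tetrahedron has volume at most $v_3 = 1.0149\dots$, and Adams \cite{Ada2} proved that an $n$-cusped manifold has volume at least $nv_3$. This gives only $n$ tetrahedra. Agol \cite{Ago} conjectured that the least volume of an orientable $n$-cusped manifold is asymptotic to $nv_8$, where $v_8 = 3.6638\dots$ is the volume of the regular ideal octahedron. This rate is attained by cyclic covers of the Whitehead link complement, which have $n$ cusps and are made of $n-1$ octahedra, or $4n-4$ tetrahedra. Agol's conjecture would give an asymptotic lower bound of about $3.6n$ tetrahedra. In the other direction, Theorem \ref{thm:main1} shows that an orientable $n$-cusped manifold made of regular ideal tetrahedra has volume at least $(3n-5)v_3$.

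The third is topological. Jaco, Rubinstein, Spreer and Tillmann \cite{JRST} bound complexity from below using a norm on $H_2(M;{\mathbb Z}/2)$. This norm vanishes on the classes of the cusp tori, and so it does not detect their number. Frigerio, Martelli and Petronio \cite{FMP} construct hyperbolic manifolds with $k$ cusps and one geodesic boundary component from just $2k+1$ tetrahedra. Thus, the coefficient $2$ cannot be improved if even one boundary component of higher genus is allowed. Each of their cusps meets only two tetrahedra, and cusps of this kind are the most delicate case in our proof.

The fourth is the lower bound theorem of Barnette \cite{Bar}, as developed by Kalai \cite{Kal}, Gromov \cite{Gro} and Fogelsanger \cite{Fog}. A simplicial complex with $n$ vertices that is a connected normal 3-dimensional pseudomanifold has at least $4n-10$ edges. So, the coefficient $4$ is correct for ideal triangulations that become simplicial complexes when their vertices are added. However, economical ideal triangulations are very far from simplicial. Our practice of adding vertices in batches, and counting the edges that each batch brings, follows Gromov's argument for this theorem.

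The following table compares the bounds on $\sigma_{or}(n)$.

\vskip 6pt
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
Number of cusps & 5 & 6 & 7 & 8 & 9 & 10 & 100 \\
\hline
Lower bound in \cite{AS} & 10 & 12 & 14 & 16 & 18 & 20 & 200 \\
\hline
Theorem \ref{thm:main1} & 10 & 13 & 16 & 19 & 22 & 25 & 295 \\
\hline
Upper bound $4n-4$ & 16 & 20 & 24 & 28 & 32 & 36 & 396 \\
\hline\hline
\end{tabular}
\end{center}
\vskip 6pt

\section{Cone terminology and results}

Write $M = {\mathbb H}^3/\Gamma$, and let $\Pi$ be the set of parabolic fixed points of $\Gamma$. For $x \in \Pi$, let $[x]$ be the corresponding cusp and let $\Gamma_x$ be the stabiliser of $x$. When $x = \infty$ in the upper half-space model, $\Gamma_x$ is a lattice of translations. The following lemma is a form of the calculation behind the rigidity of thrice-punctured spheres \cite{Ada1}.

\begin{lemma}
Let $y$ and $y'$ be distinct points of $\Pi$. Then there are at most two points $x \in \Pi$ such that $y' \in \Gamma_x y$. If there are two, $x$ and $x'$, then
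\begin{enumerate}
\item when $x$ is placed at $\infty$, the point $x'$ is the midpoint of $y$ and $y'$;
\item the element of $\Gamma_x$ taking $y$ to $y'$ is not a square in $\Gamma_x$.
\end{enumerate}
\label{lem:two}\end{lemma}

\begin{proof}
Place $y$ at $\infty$. Let $p \in \Gamma_x$ take $y$ to $y'$, and represent it by a matrix in ${\rm SL}(2,{\mathbb C})$ with trace $2$. Its lower left entry $c$ is non-zero. Any element of $\Gamma$ taking $y$ to $y'$ has the form $pu$, where $u \in \Gamma$ is a translation $z \mapsto z + \tau$. The trace of $pu$ is $2 + c\tau$. So, $pu$ is parabolic only when $\tau = 0$ or $\tau = -4/c$. This proves the first assertion.

The fixed points in these two cases are $y' - 1/c$ and $y' + 1/c$. Hence, the pairs $\{x,x'\}$ and $\{y,y'\}$ are harmonic, which is (1). If $p = r^2$ with $r \in \Gamma_x$, then $r$ has a matrix with trace $2$ and lower left entry $c/2$. When $\tau = -4/c$, the element $ru$ has trace zero. This is impossible, as $\Gamma$ is torsion-free.
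\end{proof}

Until the end of Section 7, ${\mathcal T}$ is a geometric ideal triangulation of $M$ with $t$ tetrahedra. It has $2t$ faces, and since $\chi(M) = 0$, it has $t$ edges. Its lift to ${\mathbb H}^3$ is a simplicial complex with vertex set $\Pi$, and we denote simplices there by their vertices. The link $L(P)$ of a cusp $P$ is a Euclidean torus divided into Euclidean triangles. Its vertices are the ends of edges at $P$, and its edges are the corners of faces at $P$.

A {\sl loop} is an edge of ${\mathcal T}$ with both ends at the same cusp. We will often use the following remark: if $[x] \neq [y]$, then two edges $xy$ and $xy'$ project to the same edge of ${\mathcal T}$ if and only if $y' \in \Gamma_x y$.

A {\sl cone} is a face of ${\mathcal T}$ with a lift $xyy'$ such that $[x] \neq [y]$ and $y' \in \Gamma_x y$. (In the language of \cite{JRST}, it is a cone face with two vertices.) Its {\sl apex} is the cusp $[x]$, its {\sl stem} is the common image of $xy$ and $xy'$, and its {\sl base} is the image of $yy'$. The base is a loop, and the stem is not. The corner at the apex is an edge of $L([x])$ that closes up to form a closed geodesic.

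By Lemma \ref{lem:two}, each loop is the base of at most two cones. We say that a loop is {\sl double} if it is the base of exactly two.

\begin{lemma}
Let $e$ be a double loop at a cusp $B$. Then the four corners at $B$ of the two cones with base $e$ form a simple closed geodesic $\gamma(e)$ in $L(B)$. Its four vertices are the two ends of $e$ and the ends of the two stems. In particular, the two stems are distinct.
\label{lem:geodesic}\end{lemma}

\begin{proof}
By Lemma \ref{lem:two}(1), the two cones meet along $e$ at an angle of $\pi$. Each cone also meets itself along its stem at an angle of $\pi$, as one sees by placing its apex at $\infty$. So, the four corners form a closed geodesic. It runs over each of these four edges once, and hence it is primitive. A primitive closed geodesic in a Euclidean torus is simple.
\end{proof}

\section{Counting edges in a chamber}

A face or tetrahedron is {\sl pure} if all its vertices lie at the same cusp, and otherwise it is {\sl mixed}. A {\sl chamber} is an equivalence class of mixed tetrahedra, under the relation generated by sharing a mixed face. Each mixed face belongs to exactly one chamber. The same is true of each edge that is not a loop, because all the faces around it are mixed.

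A mixed tetrahedron has at most one pure face. If it has one, we call it a {\sl frontier tetrahedron}. The pure face is its {\sl floor}, the cusp at the opposite vertex is its {\sl tip}, and the three edges at that vertex are its {\sl tip edges}. By counting faces, we see that a chamber has an even number of frontier tetrahedra. If it has none, it is all of ${\mathcal T}$.

Let $X$ be a chamber, and let $n(X)$ be the number of cusps that it meets. For distinct cusps $P$ and $Q$, define
\begin{align*}
\omega(P,Q) = {}& \#\{ \text{edges of $X$ joining $P$ and $Q$} \} \\
& + \tfrac{1}{2} \, \#\{ \text{cones of $X$ whose stems join $P$ and $Q$} \}.
\end{align*}
Let $w(X)$ be the sum of $\omega$ over all unordered pairs of cusps. For a cusp $B$, let
$$s(B) = \sum_{\text{loops $e$ at $B$}} \left( 1 - \tfrac{1}{2} \, \#\{ \text{cones with base $e$} \} \right).$$
Every term is non-negative, and a loop that is not double contributes at least $1/2$. Since ${\mathcal T}$ has $t$ edges,
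\begin{equation}
t = \sum_X w(X) + \sum_B s(B).
\label{eq:total}\end{equation}
The edges that are not loops connect all the cusps, and so
\begin{equation}
\sum_X (n(X) - 1) \geq n-1.
\label{eq:connected}\end{equation}

We now fix $X$, and split $\omega$ into two parts:
$$\omega' = \min \{ \omega, 2 \}, \qquad \eta = \omega - \omega'.$$
Both take values in $\frac{1}{2}{\mathbb Z}$. Let $\eta(X)$ be the sum of $\eta$ over all pairs. For a set $U$ of cusps, let $w'(U)$ be the sum of $\omega'$ over the pairs contained in $U$.

\begin{proposition}
Let $U$ be a proper subset of the cusps met by $X$, which contains the cusps of some mixed face of $X$. Then there is a strictly larger set $U'$ of cusps met by $X$ such that
$$w'(U') \geq w'(U) + 3(|U'| - |U|).$$
\label{pro:growth}\end{proposition}

\begin{proof}
Call a vertex {\sl old} if its cusp is in $U$, and {\sl new} otherwise. Some tetrahedron of $X$ has a mixed face with old vertices, and a new fourth vertex. For otherwise, starting from the given face and crossing mixed faces, we would find that all vertices of $X$ are old. Lift this tetrahedron to ${\mathbb H}^3$, and let $q$ be its new vertex.

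If the other three vertices lie at distinct cusps, then $U' = U \cup \{[q]\}$ is as required. So, suppose that they are $a$, $b$ and $b'$, where $[a] = A$, $[b] = [b'] = B$ and $A \neq B$. If $qb$ and $qb'$ project to distinct edges, the same choice of $U'$ works. We may therefore assume that $b' = pb$ for some $p \in \Gamma_q$.

Only finitely many tetrahedra contain the edge $qa$. So, there is a largest integer $k$ such that $q$, $a$, $p^{k-1}b$ and $p^kb$ span a tetrahedron of the triangulation. Replace $b$ by $p^k b$. Then $q$, $a$, $p^{-1}b$ and $b$ span a tetrahedron, whereas $q$, $a$, $b$ and $pb$ do not.

We now walk around the edge $ab$. Let
$$c_0 = p^{-1}b, \quad c_1 = q, \quad c_2, \quad c_3, \quad \dots$$
be the vertices of its link, in cyclic order. All the tetrahedra $abc_ic_{i+1}$ project into $X$. We have $c_2 \neq c_0$, since an edge lies in at least three tetrahedra. Hence,
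\begin{equation}
c_2 \neq p^{\pm 1} b.
\label{eq:c2}\end{equation}
Write $C_i = [c_i]$. Let $m \geq 1$ be the largest integer such that $C_1, \dots, C_m$ are distinct and not in $U$, and set $U' = U \cup \{ C_1, \dots, C_m \}$. Each of the $3m-1$ pairs
$$\{C_i, A\}, \ \{C_i, B\} \quad (1 \leq i \leq m), \qquad \{C_i, C_{i-1}\} \quad (2 \leq i \leq m)$$
is joined by an edge of $X$. In addition, the pair $\{C_1, B\}$ has the cone $qc_0b$. Thus,
$$w'(U') - w'(U) \geq 3m - \tfrac{1}{2}.$$

It suffices to show that equality cannot hold. Suppose that it does. Then, in $X$, each listed pair is joined by exactly one edge, the only cone on a listed pair is the image of $qc_0b$, and no other edge joins any of $C_1, \dots, C_m$ to a different cusp in $U'$. There are two cases, according to the reason that the walk stopped.

\vskip 4pt
\noindent {\sl Case 1: $c_{m+1}$ is old.} Then $c_mc_{m+1}$ projects to the same edge as $c_ma$ or $c_mb$. So, one of the faces $c_m a c_{m+1}$ and $c_m b c_{m+1}$ projects to a cone with apex $C_m$. This forces $m=1$, and $qbc_2$ must be equivalent to $qc_0b$ under $\Gamma_q$. Since $\Gamma_q$ acts by translations, this contradicts (\ref{eq:c2}).

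\vskip 4pt
\noindent {\sl Case 2: $C_{m+1} = C_j$ for some $1 \leq j \leq m$.} The walk has not returned to the old vertex $c_0$, and so $c_{m+1} \neq c_j$. As $C_j$ is joined to each of $A$ and $B$ by only one edge of $X$,
$$c_{m+1} \in \Gamma_a c_j \quad \hbox{and} \quad c_{m+1} \in \Gamma_b c_j.$$
If $j = m$, then $ac_mc_{m+1}$ projects to a cone on the pair $\{C_m, A\}$, which is not allowed. If $j<m$, then $c_mc_{m+1}$ joins $C_m$ to $C_j$. Hence $j = m-1$, and this edge has the same image as $c_mc_{m-1}$. So, $c_{m+1}$ also lies in $\Gamma_{c_m} c_j$. The three points $a$, $b$ and $c_m$ contradict Lemma \ref{lem:two}.
\end{proof}

The next lemma gives a starting point for this procedure, and also a source of surplus.

\begin{lemma}
Suppose that $X$ has a frontier tetrahedron with tip $Q$ and with floor at $B$. Then $\omega(Q,B) \geq 5/2$, and
\begin{equation}
w(X) \geq 3(n(X) - 1) - 1 + \eta(X).
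\label{eq:chamber}\end{equation}
If $X$ has more than two frontier tetrahedra, then $\eta(X) \geq 1$.
\label{lem:frontier}\end{lemma}

\begin{proof}
If the three tip edges are distinct in ${\mathcal T}$, then $\omega(Q,B) \geq 3$. If exactly two of them coincide, there are two edges and a cone. If all three coincide, then the three faces at the tip are cones. These cones are distinct, because their corners in $L(Q)$ are the sides of a Euclidean triangle, and so are not parallel. In each case, $\omega(Q,B) \geq 5/2$.

Thus, $w'(\{Q,B\}) = 2$. Repeated use of Proposition \ref{pro:growth} shows that the sum of $\omega'$ over all pairs is at least $2 + 3(n(X) - 2)$. This is (\ref{eq:chamber}).

Suppose that $\eta(X) < 1$. Then $\omega(Q,B) = 5/2$, and every frontier tetrahedron of $X$ has its vertices at $Q$ and $B$. This pair has either two edges and one cone, or one edge and three cones. By the first paragraph, every frontier tetrahedron has all these cones among its faces. But a face lies in at most two tetrahedra.
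\end{proof}

\section{Small subcomplexes}

We now deal with chambers that have exactly two frontier tetrahedra. The principle is familiar from the Mom technology of Gabai, Meyerhoff and Milley \cite{GMM}. The edges and faces of a subcomplex form 1-handles and 2-handles attached to the cusps, and if there are enough 2-handles, then little of the manifold is left over.

Let $\overline{M}$ be the compact manifold obtained by removing small horoball neighbourhoods of the cusps. Let $K$ be a connected union of faces of ${\mathcal T}$, with $f(K)$ faces and $e(K)$ edges. Let $N$ be a regular neighbourhood of the union of $K \cap \overline{M}$ and the boundary tori that it meets. A {\sl region} of $K$ is a component of the closure of $\overline{M} - N$.

The regions correspond to the classes of tetrahedra that are connected across faces not in $K$. Each cusp not met by $K$ lies in exactly one region. Each face of $K$ has two {\sl sides}, and each side belongs to a region. By counting faces, we see that a region has a positive even number of sides.

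\begin{lemma}
The Euler characteristics of the regions sum to $f(K) - e(K)$. A region with positive Euler characteristic is a ball, and has at least four sides. A region with zero Euler characteristic contains at most one cusp, and there is no loop at that cusp.
\label{lem:regions}\end{lemma}

\begin{proof}
We have $\chi(N) = f(K) - e(K)$. The Euler characteristic of a compact 3-manifold is half that of its boundary, and this gives the first assertion.

Let $R$ be a region. Note that $N$ is connected and meets $\partial \overline{M}$. If $\chi(R) > 0$, then $\partial R$ contains a sphere. This bounds a ball on the side away from $N$, and the ball is $R$. So, $R$ lifts to ${\mathbb H}^3$, and its tetrahedra lift to a finite collection there. The mod 2 boundary of this collection is a non-zero 2-cycle in a simplicial complex. It therefore has at least four triangles, which project to distinct sides of $R$.

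If $\chi(R) = 0$, then $R$ is not a ball, and so $\partial R$ consists of tori. Let $T$ be a component of $R \cap N$. As $\overline{M}$ is irreducible and atoroidal, $T$ is compressible or boundary parallel. In either case it separates, and $R$ is the whole of the side away from $N$. If $T$ is compressible, it bounds a solid torus or lies in a ball, and then $R$ contains no cusp. If $T$ is boundary parallel, one side of it is a collar on a boundary torus. No edge of ${\mathcal T}$ can lie in this collar, because the edges are geodesics and so are essential arcs. Hence, the collar is $R$. It contains just one cusp, and a loop at that cusp would lie in $R$.
\end{proof}

A {\sl pocket} is a chamber consisting of two frontier tetrahedra whose corners at the tip form the entire link of a cusp $Q$. This link has one vertex and three edges. So, there is a single edge $\epsilon$ at $Q$, and it is the stem of three cones. The other end of $\epsilon$ is at the cusp containing the floors, which we call the {\sl host} of the pocket. A pocket $X$ has $n(X) = 2$ and $w(X) = 5/2$.

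\begin{proposition}
If a chamber $X$ has exactly two frontier tetrahedra, then either $X$ is a pocket or $n(X) \geq n-1$.
\label{pro:twofrontier}\end{proposition}

\begin{proof}
If the two floors are the same face, then $X$ is all of ${\mathcal T}$. Otherwise, let $K$ be their union. This is the mod 2 boundary of $X$, and so it is a cycle. A single face is never a mod 2 cycle, as a triangle has an odd number of edges. Hence, $K$ is connected and meets only one cusp $B$. Also, $e(K) \leq 3$.

The chamber $X$ forms one region of $K$, with two sides. The remaining two sides belong to a second region. By Lemma \ref{lem:regions}, the two Euler characteristics sum to at least $-1$, and so one of them is non-negative. If this holds for the second region, then it contains at most one cusp, and $n(X) \geq n-1$. If it holds for the first, then $X$ meets just one cusp $Q$ other than $B$, and there is no loop at $Q$. So, every tetrahedron of $X$ has exactly one vertex at $Q$, and is a frontier tetrahedron. All the tetrahedra at $Q$ lie in this region, and therefore $X$ is a pocket.
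\end{proof}

\section{Pockets}

Throughout this section, we assume that $n \geq 6$. The weight of a pocket falls short of $3(n(X)-1)$ by $1/2$. Our aim is to make up this deficit, either from $s(B)$, where $B$ is the host, or from a neighbouring chamber.

Call a pocket {\sl bad} if the bases $e_1$, $e_2$ and $e_3$ of its three cones are all double. These cones have the same stem $\epsilon$, and so the $e_i$ are distinct, by Lemma \ref{lem:geodesic}. Let $\epsilon_i \neq \epsilon$ be the stem of the second cone with base $e_i$. We use the same symbols for the ends of these stems in $L(B)$. The geodesics $\gamma_i = \gamma(e_i)$ pass through the vertex $\epsilon$ in three different directions.

The next lemma is related to Yoshida's classification of unions of thrice-punctured spheres \cite{Yos}, but we give a direct proof.

\begin{lemma}
Suppose that $B$ hosts a bad pocket. Then $\epsilon_1$, $\epsilon_2$ and $\epsilon_3$ are distinct, and the only double loops at $B$ are $e_1$, $e_2$ and $e_3$.
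\label{lem:bad}\end{lemma}

\begin{proof}
Suppose first that $\epsilon_1 = \epsilon_2$, say. Let $K$ be the union of the cones with bases $e_1$ and $e_2$. It has four faces and four edges, and it meets at most three cusps.

Suppose instead that the $\epsilon_i$ are distinct, and that $e_4$ is another double loop at $B$. After renumbering, $\gamma(e_4)$ is parallel to neither $\gamma_1$ nor $\gamma_2$. So, it meets each of them at a vertex of $L(B)$. Such a vertex must be the end of a stem. It is not $\epsilon$, because the only cones with stem $\epsilon$ are those of the pocket. Hence, the cones with base $e_4$ have stems $\epsilon_1$ and $\epsilon_2$. Let $K$ be the union of the cones with bases $e_1$, $e_2$ and $e_4$. It has six faces and six edges, and it meets at most four cusps.

In either case, we claim that $K$ has only one region. Let $Z$ be the mod 2 boundary of the tetrahedra in a region. It is a sum of faces of $K$, and its trace on each link is a null-homologous mod 2 cycle. Let $Q$ be the tip of the pocket. The only faces of $K$ that meet $Q$ are two cones of the pocket, and their corners form a basis of $H_1(L(Q); {\mathbb Z}/2)$. So, neither lies in $Z$. As $Z$ is a cycle, it does not contain the other cones with bases $e_1$ and $e_2$. When $e_4$ is present, $Z$ contains both or neither of the cones with that base. It cannot contain both, since $\gamma(e_4)$ is non-zero in $H_1(L(B); {\mathbb Z}/2)$. Thus $Z = 0$, which proves the claim.

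By Lemma \ref{lem:regions}, the region has zero Euler characteristic and contains at most one cusp. So $n \leq 5$, contrary to assumption.
\end{proof}

Call a cusp {\sl special} if it hosts a bad pocket and has no loops other than $e_1$, $e_2$ and $e_3$.

\begin{lemma}
A special cusp hosts exactly one pocket. If $B$ is not special and hosts $k$ pockets, then $s(B) \geq k/2$.
\label{lem:spare}\end{lemma}

\begin{proof}
If the base of a cone is not double, then it is the base of no other cone, and it contributes $1/2$ to $s(B)$. This proves the inequality when no pocket at $B$ is bad.

Suppose that one of them is bad. By Lemma \ref{lem:bad}, any other pocket at $B$ has at most one cone with a double base. Its other two cones therefore provide two further loops, which contribute $1$ to $s(B)$. So, if $k \geq 2$, then $B$ is not special and $s(B) \geq k-1 \geq k/2$. If $k = 1$ and $B$ is not special, then there is a fourth loop. This is not double, and so $s(B) \geq 1/2$.
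\end{proof}

It remains to examine the special cusps.

\begin{lemma}
Let $B$ be a special cusp.
\begin{enumerate}
\item No cone has apex $B$. Hence, a frontier tetrahedron with tip $B$ has three distinct tip edges.
\item Outside the pocket, exactly two frontier tetrahedra $\sigma$ and $\sigma'$ have their floors at $B$. They lie in the same chamber, and this is not a pocket.
\item Each of $\sigma$ and $\sigma'$ has at least two distinct tip edges. Any tip edge that they have in common is one of $\epsilon_1$, $\epsilon_2$ and $\epsilon_3$.
\end{enumerate}
\label{lem:special}\end{lemma}

\begin{proof}
By Lemma \ref{lem:bad}, any two of the $\gamma_i$ meet only at $\epsilon$.

(1) A cone with apex $B$ would give a closed geodesic in $L(B)$ with a single vertex. This crosses at least two of the $\gamma_i$, and so the vertex is $\epsilon$. The base of the cone would then be a loop at the tip of the pocket, and there is no such loop.

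(2) The two floors of the pocket are distinct faces, since the pocket is not all of ${\mathcal T}$. Each has edges $e_1$, $e_2$ and $e_3$. Suppose that there is a third pure face at $B$, and let $K$ be the union of the three faces. Then $f(K) = e(K) = 3$. The pocket gives one region, which is a collar on a torus. The remaining four sides belong either to one region, or to two regions with two sides each. In both cases, Lemma \ref{lem:regions} implies that every region has zero Euler characteristic. Hence $n \leq 4$, which is a contradiction.

So, there are only two pure faces at $B$, and only two of their sides lie outside the pocket. These cannot belong to a pure tetrahedron, which would need four. They therefore belong to two frontier tetrahedra $\sigma$ and $\sigma'$. The part of the mod 2 boundary of a chamber that lies at $B$ is a cycle, and so is not a single face. Hence, $\sigma$ and $\sigma'$ lie in the same chamber. It is not a pocket, by Lemma \ref{lem:spare}.

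(3) If the tip edges of $\sigma$ all coincided, they would form the stem of cones with bases $e_1$, $e_2$ and $e_3$, contrary to Lemma \ref{lem:bad}. The same applies to $\sigma'$.

The geodesics $\gamma_1$ and $\gamma_2$ cut $L(B)$ into a parallelogram, and $\gamma_3$ is a diagonal. So, the three geodesics cut $L(B)$ into two Euclidean triangles $\Delta$ and $\Delta'$, which alternate around $\epsilon$. The two tetrahedra of the pocket also alternate around $\epsilon$. Thus, one of them has its three corners at $B$ in $\Delta$, and the other has them in $\Delta'$. The corners of $\sigma$ and $\sigma'$ at $B$ are reached from these by crossing corners of pure faces, which do not lie on any $\gamma_i$. So, up to relabelling, the corners of $\sigma$ lie in $\Delta$ and those of $\sigma'$ lie in $\Delta'$. A common tip edge therefore ends on some $\gamma_i$. It is neither a loop nor $\epsilon$, and so it is $\epsilon_i$.
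\end{proof}

We say that the special cusp $B$ is {\sl attached} to the chamber containing $\sigma$ and $\sigma'$. Let $h(X)$ be the number of special cusps attached to a chamber $X$.

\begin{proposition}
If a chamber $X$ has more than two frontier tetrahedra, then
$$w(X) \geq 3(n(X) - 1) + h(X)/2.$$
\label{pro:surplus}\end{proposition}

\begin{proof}
Write $h = h(X)$. By (\ref{eq:chamber}), we must show that $\eta(X) \geq 1 + h/2$. When $h = 0$, this is Lemma \ref{lem:frontier}. So, let $B$ be attached to $X$, and let $W$ and $W'$ be the tips of $\sigma$ and $\sigma'$.

\vskip 4pt
\noindent {\sl Claim 1.} If $W \neq W'$, then $\eta(B,W) \geq 1/2$, and similarly for $W'$. If $W = W'$, then $\eta(B,W) \geq 1$. In each case, equality implies that the pair is joined by exactly two edges of $X$.

\vskip 4pt
The case $W \neq W'$ follows from Lemma \ref{lem:frontier} and Lemma \ref{lem:special}(3). Suppose that $W = W'$, and let $k \geq 2$ be the total number of distinct tip edges of $\sigma$ and $\sigma'$. By Lemma \ref{lem:special}(3), at least $4-k$ of these are common to both tetrahedra, and each common edge is the stem of a cone. So, $\omega(B,W) \geq 3$ when $k=2$, and $\omega(B,W) \geq 7/2$ when $k \geq 3$. This proves Claim 1.

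\vskip 4pt
\noindent {\sl Claim 2.} $\eta(X) \geq h$.

\vskip 4pt
The attached cusps provide $2h$ frontier tetrahedra. Suppose that $r \geq 1$ of them have their vertices at a given pair of cusps. It suffices to show that $\eta \geq r/2$ for this pair. If their floors all lie at the same cusp, this is Claim 1. Otherwise, both cusps are special and $2 \leq r \leq 4$. By Lemma \ref{lem:special}(1), each of the tetrahedra has three distinct tip edges. So $\eta \geq 1$, which is enough when $r = 2$. When $r \geq 3$, two of the tetrahedra have their floors at the same cusp. A tip edge common to these two would be the stem of a cone with a special apex, which is impossible. So, the pair is joined by at least six edges, and $\eta \geq 4$. This proves Claim 2.

\vskip 4pt
The proposition follows when $h \geq 2$. When $h = 1$, we need only rule out $\eta(X) = 1$. In that case, equality holds in Claim 1, and $\eta$ vanishes on all pairs other than $\{B,W\}$ and $\{B,W'\}$. So, by Lemma \ref{lem:frontier}, every frontier tetrahedron of $X$ has its vertices at one of these pairs. Its tip cannot be $B$, since that would require three distinct edges. Hence, its floor is at $B$, and it is $\sigma$ or $\sigma'$. This contradicts the hypothesis on $X$.
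\end{proof}

\section{The proof of Theorem \ref{thm:main1}}

When $n \leq 5$, the theorem follows from the inequality $\sigma_{or}(n) \geq 2n$ of Adams and Sherman \cite{AS}. So, assume that $n \geq 6$. There are three cases.

\vskip 4pt
\noindent {\sl Case 1: every chamber is a pocket or has more than two frontier tetrahedra.} Each pocket has weight $3(n(X)-1) - 1/2$. If its host $B$ is not special, then the missing half is supplied by $s(B)$, by Lemma \ref{lem:spare}. The remaining pockets correspond bijectively to the special cusps. Each of these cusps is attached to a chamber that is not a pocket, and this supplies the missing half, by Proposition \ref{pro:surplus}. So, (\ref{eq:total}) and (\ref{eq:connected}) give
$$t \geq 3 \sum_X (n(X) - 1) \geq 3n - 3.$$

\vskip 4pt
\noindent {\sl Case 2: some chamber $X$ has exactly two frontier tetrahedra and is not a pocket.} By Lemma \ref{lem:frontier}, $w(X) \geq 3n(X) - 7/2$. This is enough if $n(X) = n$. Otherwise, $n(X) = n-1$, by Proposition \ref{pro:twofrontier}. The remaining cusp meets another chamber. This has a frontier tetrahedron, and so has weight at least $5/2$. Hence, $t \geq 3n-4$.

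\vskip 4pt
\noindent {\sl Case 3: some chamber has no frontier tetrahedra.} Then this chamber is all of ${\mathcal T}$, and every face is mixed. Suppose first that there is a loop. A face containing it meets exactly two cusps. Its other two edges are distinct, or else it is a cone, and so $\omega' \geq 3/2$ for this pair. By Proposition \ref{pro:growth},
$$t \geq \tfrac{3}{2} + 3(n-2) > 3n-5.$$

Suppose now that there are no loops. Then the four vertices of each tetrahedron lie at distinct cusps. Start with the three cusps of a face. Add the others one at a time, each as the fourth vertex of a tetrahedron whose other three cusps have already been added. This accounts for $3n-6$ edges, no two of which join the same pair of cusps.

Assume that these are all the edges. Then the last cusp $Q$ meets only three edges, and so $L(Q)$ has three vertices and nine edges. Each of these nine edges joins distinct vertices, as there are no cones. Hence, three of them join the same two vertices. They lift to faces $qxy_1$, $qxy_2$ and $qxy_3$, where $[q] = Q$ and the $y_i$ are distinct points at a single cusp. The edges $qy_i$ all have the same image, and so do the edges $xy_i$. Place $q$ at $\infty$. By Lemma \ref{lem:two}(1), $x$ is the midpoint of $y_1$ and $y_2$, and also the midpoint of $y_1$ and $y_3$. This is a contradiction, and so $t \geq 3n-5$. \qed

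\section{Topological triangulations}

We now prove Theorem \ref{thm:main2}. Let ${\mathcal T}$ be any ideal triangulation of $M$, with $t$ tetrahedra and hence $t$ edges. The first step is to straighten it.

The ideal vertices of the lift of ${\mathcal T}$ to the universal cover correspond equivariantly to the points of $\Pi$. Replace each lifted tetrahedron by the straight ideal simplex with the same vertices, discarding it if two vertices coincide. The simplices may now be flat or negatively oriented. We obtain an integral 3-cycle $z$ in the complex of oriented simplicial chains on $\Pi$, modulo $\Gamma$. The signed volumes of its simplices sum to the volume of $M$ (see \cite{Thu} and \cite{Fra}).

Group the simplices that have non-zero coefficient in $z$ into classes, under the relation generated by sharing a face modulo $\Gamma$. The part of $z$ carried by each class is a cycle. One of these cycles, $z_0$, has non-zero signed volume. Its lift to ${\mathbb H}^3$ is a locally finite cycle, which therefore covers almost every point with the same signed multiplicity. This multiplicity is non-zero. A point sufficiently far into a cusp lies only in simplices with a vertex at that cusp. Hence, $z_0$ has a vertex at every cusp.

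The simplices of $z_0$ have at most $t$ edges, modulo $\Gamma$. Define loops and cones among these edges and faces just as in Section 3. Lemma \ref{lem:two} concerns only $\Gamma$, and so each loop is again the base of at most two cones. Give weight $1$ to each edge that is not a loop. Give a cone weight $1/2$ if it shares its base with another cone, and weight $1$ otherwise. The total weight is at most $t$.

For a set $U$ of cusps, let $w(U)$ be the total weight of the edges and cones whose vertices all lie in $U$. Begin with the set $U$ of cusps of some face of $z_0$. If $|U| = 3$, then $w(U) \geq 3$, and if $|U| = 2$, then $w(U) \geq 1$. So, in all cases,
\begin{equation}
w(U) \geq (5|U| - 9)/2.
\label{eq:top}\end{equation}

Suppose that $U$ contains the cusps of a face, but is not the set of all cusps. The simplices of $z_0$ are connected through their faces. So, there is one, $qy_1y_2y_3$, with each $[y_i]$ in $U$ and $[q]$ not in $U$. We claim that adding $[q]$ increases $w(U)$ by at least $5/2$.

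This is clear if the three edges $qy_i$ are inequivalent. If exactly two are equivalent, we gain two edges and a cone. If all three are equivalent, we gain one edge, and the three faces at $q$ are cones. This is enough when the cones are distinct. If two of them coincide, place $q$ at $\infty$. Then two of the differences $y_1 - y_2$, $y_2 - y_3$ and $y_3 - y_1$ agree up to sign. So, the $y_i$ are $y$, $py$ and $p^2y$ in some order, where $p \in \Gamma_q$. There are then exactly two cones among the three faces. By Lemma \ref{lem:two}(2), the one spanned by $q$, $y$ and $p^2y$ does not share its base. The gain is therefore at least $1 + 1/2 + 1$, which proves the claim.

Thus, (\ref{eq:top}) persists until $U$ contains all $n$ cusps, and so $t \geq (5n-9)/2$. \qed

\end{document}
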